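\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,hyperref}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of the CLT for polynomials in Wigner and diagonal matrices]
{A short proof of the central limit theorem for the Stieltjes transform of selfadjoint polynomials in Wigner and deterministic diagonal matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

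\begin{abstract}
We give a short proof, under the original hypotheses, of the central limit theorem of Belinschi, Capitaine, Dallaporta and F\'evrier for the trace of the resolvent of a selfadjoint polynomial in a Wigner matrix and a deterministic diagonal matrix. A single equation for products of two resolvents shows that the limiting covariance is well defined and that the conditional variances converge to it. We also correct one term of the covariance. The correction has no effect if the polynomial has real coefficients or if the limiting pseudo-variance of the entries is zero.
\end{abstract}

\maketitle

\section{Introduction}

Wigner's theorem is a law of large numbers for the eigenvalues of a Hermitian matrix with independent entries. The accompanying central limit theorem needs no normalization: the trace of the resolvent has Gaussian fluctuations of order one. This was shown by Khorunzhy, Khoruzhenko and Pastur \cite{KKP}. Bai and Yao \cite{BY} gave a proof by martingale differences, which Ji and Lee \cite{JL} and Dallaporta and F\'evrier \cite{DF} extended to the sum of a Wigner matrix and a diagonal matrix.

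For noncommutative polynomials, the natural language is that of free probability. Fluctuations of traces of words were described by Mingo and Speicher \cite{MS06} for Gaussian matrices, and by Male, Mingo, P\'ech\'e and Speicher \cite{MMPS} for Wigner and deterministic matrices. Diaz, Mingo and Belinschi \cite{DMB} computed the covariance of resolvents of block Gaussian matrices. Belinschi, Capitaine, Dallaporta and F\'evrier \cite{BCDF} then proved a functional central limit theorem for the trace of the resolvent of any selfadjoint polynomial in a Wigner matrix and a diagonal matrix, with a covariance given by operator-valued subordination. Theirs is the only proof of this theorem that we know of.

In this paper, we keep the linearization and the martingale of \cite{BCDF}, and we shorten the rest of the argument by three observations.
\begin{enumerate}
\item A martingale increment can be computed by resampling one row. The Schur complements that occur then have blocks of resolvents as inverses, and no rate of convergence for the resolvent is needed.
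\item The conditional variances involve two Wigner matrices with a common corner. One application of the Schur formula gives a closed equation for the product of their resolvents (Lemma \ref{two}). This replaces the entry-by-entry expansions of \cite[Section 7.3]{BCDF}.
\item At conjugate spectral parameters, the same equation exhibits a positive definite matrix that is strictly decreased by a positive map. This gives the spectral bound needed to define the covariance, which is obtained in \cite[Section 5]{BCDF} from hyperbolic contractions and plurisubharmonic functions.
\end{enumerate}
These devices have precedents. Resampling is the idea behind the Efron--Stein inequality \cite{ES}, and matrices with a common corner are used by Benaych-Georges, Guionnet and Male \cite{BGM}. The positivity argument is of Perron--Frobenius type; Hachem, Loubaton and Najim \cite{HLN} use such an argument for a variance which is also a log-determinant. Two-resolvent equations for linear pencils are studied on finer scales by Kr\"uger and Nemish \cite{KN} and by Guionnet, Huang and Wang \cite{GHW}. No lemma of \cite{BCDF} is used below.

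Our covariance differs from the one printed in \cite{BCDF} in the term that carries the pseudo-variance $\theta$. The two agree when $\theta=0$ or when the polynomial has real coefficients, and there we obtain the statement of \cite{BCDF} as it stands. In the remaining case the printed formula can be false, as we show by an example, and we prove the corrected one.

Sections \ref{model} and \ref{main} contain the model and the statements, and Section \ref{background} recalls two classical facts. The resolvent estimates are in Section \ref{prelim}. Section \ref{limit} shows that the covariance is well defined, Section \ref{fdd} treats finite-dimensional distributions, and Section \ref{tight} concludes the proof. Section \ref{compare}, which is not part of that proof, compares the two formulas. The appendices contain two martingale tools and the truncation of the entries.

\section{Presentation of the model}\label{model}

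We study $X_N=P(W_N,D_N)$ under the hypotheses of \cite{BCDF}, in which $\varepsilon>0$ is fixed.
\begin{enumerate}
\item $P\in\C\langle u_1,u_2\rangle$ is a selfadjoint noncommutative polynomial.
\item $W_N$ is an $N\times N$ Hermitian matrix whose entries $W_{ij}$, $i\le j$, are independent and centred.
\item The $W_{ij}$, $i<j$, have a common law, with $\sup_N\E|\sqrt N W_{12}|^{6(1+\varepsilon)}<\infty$. The quantities
\[\sigma_N^2=\E|W_{12}|^2,\qquad \theta_N=\E W_{12}^2,\qquad \kappa_N=\E|W_{12}|^4-2\sigma_N^4-|\theta_N|^2\]
satisfy $N\sigma_N^2\to\sigma^2>0$, $N\theta_N\to\theta\in\R$ and $N^2\kappa_N\to\kappa\in\R$.
\item The $W_{ii}$ have a common law, with $\sup_N\E|\sqrt N W_{11}|^{4(1+\varepsilon)}<\infty$, and $\tilde\sigma_N^2=\E W_{11}^2$ satisfies $N\tilde\sigma_N^2\to\tilde\sigma^2>0$.
\item $D_N=\operatorname{diag}(d_1,\dots,d_N)$ is real and deterministic, $\sup_N\|D_N\|<\infty$, and $\nu_N=N^{-1}\sum_i\delta_{d_i}$ converges weakly to a probability measure $\nu$.
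\end{enumerate}
Note that $|\theta|\le\sigma^2$. The process under study is
\[\xi_N(z)=\Tr(zI_N-X_N)^{-1}-\E\Tr(zI_N-X_N)^{-1},\qquad z\in\C\setminus\R.\]
It takes values in the space $\mathcal H(\C\setminus\R)$ of analytic functions, with the topology of uniform convergence on compact sets.

\section{Main result}\label{main}

\subsection{Definitions}

A \emph{selfadjoint linearization} of $P$ is a matrix
\[L=\gamma_0\otimes1+\gamma_1\otimes u_1+\gamma_2\otimes u_2=\begin{pmatrix}0&v^*\\ v&Q\end{pmatrix},\qquad \gamma_j=\gamma_j^*\in M_m(\C),\]
such that the $(m-1)\times(m-1)$ block $Q$ has an inverse with polynomial entries and $P=-v^*Q^{-1}v$. Such matrices exist \cite{A}. We fix any one of them, for instance the canonical one used in \cite{BCDF}, and put $\beta=\beta(z)=ze_{11}-\gamma_0$.

Let $s$ and $d$ be free selfadjoint elements of a tracial $W^*$-probability space $(\mathcal A,\tau)$, where $s$ is centred semicircular with variance $\sigma^2$ and $d$ has law $\nu$. For $b\in M_m(\C)$ such that the inverse exists, set
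\[G(b)=(\id_m\otimes\tau)\big[(b\otimes1-\gamma_1\otimes s-\gamma_2\otimes d)^{-1}\big],\qquad \omega(b)=b-\sigma^2\gamma_1G(b)\gamma_1 .\]
By \eqref{lin} below, this includes $b=\beta(z)$ for $z\notin\R$. Let
\[g(z,t)=\big(\omega(\beta(z))-t\gamma_2\big)^{-1},\qquad t\in\R.\]
For $z_1,z_2\notin\R$, define two operators on $M_m(\C)\otimes M_m(\C)$ by
\begin{align*}
T(x\otimes y)&=\int g(z_1,t)\gamma_1x\otimes y\,\gamma_1g(z_2,t)\,d\nu(t),\\
\widetilde T(x\otimes y)&=\int g(z_1,t)\gamma_1x\otimes g(z_2,t)\gamma_1\,y\,d\nu(t).
\end{align*}
For an operator $U$ on this space, write $\langle U\rangle=\Tr\otimes\Tr\{U(I_m\otimes I_m)\}$.

\subsection{Statement of results}

\begin{prop}\label{spectrum}
The inverse $g(z,t)$ exists for all $z\in\C\setminus\R$ and $t\in\R$. For all $z_1,z_2\in\C\setminus\R$, the spectral radii of $T$ and $\widetilde T$ are smaller than $\sigma^{-2}$.
\end{prop}

The logarithms in the next statement are thus defined by their power series.

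\begin{thm}\label{clt}
The sequence $(\xi_N)$ converges in distribution in $\mathcal H(\C\setminus\R)$ to a centred complex Gaussian process $\mathcal G$ such that $\overline{\mathcal G(z)}=\mathcal G(\bar z)$ and
\[\E[\mathcal G(z_1)\mathcal G(z_2)]=\Gamma(z_1,z_2):=\partial_{z_1}\partial_{z_2}\gamma(z_1,z_2),\]
where
\begin{equation}\label{gamma}
\gamma=-\langle\log(\id-\sigma^2T)\rangle-\langle\log(\id-\theta\widetilde T)\rangle+(\tilde\sigma^2-\sigma^2-\theta)\langle T\rangle+\frac\kappa2\langle T^2\rangle .
\end{equation}
\end{thm}

The function printed in \cite[Theorem 2]{BCDF}, which we call $\gamma^\circ$, is \eqref{gamma} with $T$ in place of $\widetilde T$.

\begin{prop}\label{comparison}
\emph{(i)} If $\theta=0$, or if $P$ has real coefficients, then $\partial_{z_1}\partial_{z_2}\gamma^\circ=\Gamma$.

\emph{(ii)} If $P=\ii(u_1u_2-u_2u_1)$, $W_N$ is a GOE matrix and $\nu$ is uniform on three points, then $\partial_{z_1}\partial_{z_2}\gamma^\circ\ne\Gamma$, whichever linearization is used.
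\end{prop}

\section{Review of background}\label{background}

\subsection{Generalized resolvent}

Let $y_1,y_2$ be selfadjoint elements of a unital $C^*$-algebra, and put $r(b)=(b\otimes1-\gamma_1\otimes y_1-\gamma_2\otimes y_2)^{-1}$. For $z\notin\R$, block inversion gives, with all polynomials evaluated at $(y_1,y_2)$,
\begin{equation}\label{lin}
r(\beta)=\begin{pmatrix}0&0\\0&-Q^{-1}\end{pmatrix}+\begin{pmatrix}1\\-Q^{-1}v\end{pmatrix}(z-P)^{-1}\begin{pmatrix}1&-v^*Q^{-1}\end{pmatrix}.
\end{equation}
So the upper left entry of $r(\beta)$ is $(z-P)^{-1}$, and, for a constant $C$ depending only on $L$,
\begin{equation}\label{apriori}
\|r(\beta)\|\le C(1+|\Im z|^{-1})(1+\|y_1\|+\|y_2\|)^C .
\end{equation}
Also $r(\beta(\bar z))=r(\beta(z))^*$.

We write $\beta+\zeta$ for $\beta+\zeta I_m$. If $\Im z>0$ and $\Im\zeta>0$, then $\Im(\beta+\zeta)\ge(\Im\zeta)I_m$, so that $\|r(\beta+\zeta)\|\le1/\Im\zeta$. For $\eta>0$, the identity $r(\beta+\ii\eta)-r(\beta)=-\ii\eta\, r(\beta+\ii\eta)r(\beta)$ therefore gives $\|r(\beta+\ii\eta)\|\le2\|r(\beta)\|$, and then
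\begin{equation}\label{cont}
\|r(\beta+\ii\eta)-r(\beta)\|\le2\eta\|r(\beta)\|^2 .
\end{equation}

\subsection{Operator-valued subordination}

From free probability we need only the subordination equation for a semicircular perturbation (see \cite{BMS}, \cite[Chapter 9]{MS}, \cite{BC}). If $\Im b$ is positive definite, then $\Im\omega(b)\ge\Im b$ and
\begin{equation}\label{dyson}
G(b)=\int(\omega(b)-t\gamma_2)^{-1}d\nu(t).
\end{equation}

\section{Preliminary results}\label{prelim}

\subsection{Notations}

We drop the index $N$ from $W_N$ and $D_N$. By Appendix \ref{trunc}, we may and do assume that $|W_{ij}|\le2$ and that $\|W\|$ is bounded in every $L^p$, $p<\infty$. Put
\[R=(b\otimes I_N-\gamma_1\otimes W-\gamma_2\otimes D)^{-1}=\sum_{i,j}R_{ij}\otimes E_{ij},\qquad G_N=\frac1N\sum_iR_{ii},\]
where $b=\beta(z)$ unless otherwise stated. Let $R^{(k)}$ be the same resolvent for the matrices $W$ and $D$ deprived of their $k$-th row and column, completed by $R^{(k)}_{kj}=R^{(k)}_{jk}=0$. A dot denotes $\partial_z$, and $\|Y\|_p=(\E\|Y\|^p)^{1/p}$.

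Let $Y$ be a random matrix depending on $N$, on one or two spectral parameters in $\C\setminus\R$, and possibly on indices such as $i$ and $k$.
\begin{itemize}
\item We write $Y=O(1)$ if, for each $p<\infty$ and each compact set of spectral parameters, $\|Y\|_p$ is bounded uniformly on that set, in the indices and in large $N$.
\item We write $Y=o(1)$ if moreover $\|Y\|_1\to0$ for each value of the spectral parameters, uniformly in the indices. By interpolation, the same then holds for every $\|Y\|_p$.
\end{itemize}
Thus $O(1)\,o(1)=o(1)$. Both relations are preserved by averaging over an index and by conditional expectation. For analytic $Y$ they are also preserved by differentiation in the spectral parameters, by Cauchy's formula and dominated convergence. By \eqref{apriori}, $R=O(1)$ and $R^{(k)}=O(1)$.

\subsection{Schur complements}

The Schur formula gives $R_{kk}=S_k^{-1}$ and
\begin{align}
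S_k&=b-d_k\gamma_2-W_{kk}\gamma_1-\sum_{i,j\ne k}W_{ki}W_{jk}\,\gamma_1R^{(k)}_{ij}\gamma_1,\notag\\
R_{kj}&=R_{kk}\gamma_1\sum_{l\ne k}W_{kl}R^{(k)}_{lj}\qquad(j\ne k).\label{offdiag}
\end{align}
It also shows that $R-R^{(k)}$ has rank at most $m$. Hence the Hilbert--Schmidt norms satisfy
\begin{equation}\label{hs}
\|R-R^{(k)}\|_{\HS}=O(1),\qquad N^{-1/2}\|R\|_{\HS}=O(1).
\end{equation}
The part of $-S_k$ that depends on the $k$-th row is, after centring,
\[\Phi_k=W_{kk}\gamma_1+\sum_{i,j\ne k}(W_{ki}W_{jk}-\delta_{ij}\sigma_N^2)\,\gamma_1R^{(k)}_{ij}\gamma_1 .\]
The rows of $W$ have Euclidean norm at most $\|W\|$, so $\Phi_k=O(1)$. Apply Lemma \ref{bilinear} to each entry of $\Phi_k$, and then Cauchy's formula. This gives, uniformly in $k$ and locally uniformly in $z$,
\begin{equation}\label{phi}
\|\Phi_k\|_3+\|\dot\Phi_k\|_3\le CN^{-1/2}.
\end{equation}
In particular $\Phi_k=o(1)$. By \eqref{hs}, $N^{-1}\sum_iR^{(k)}_{ii}=G_N+o(1)$, and therefore
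\begin{equation}\label{schur}
S_k=b-d_k\gamma_2-\sigma^2\gamma_1G_N\gamma_1+o(1).
\end{equation}
The same proof gives \eqref{schur} for $b=\beta+\ii\eta$, when $\Im z>0$ and $\eta>0$ is fixed.

\subsection{One resolvent}

\begin{lem}\label{one}
The inverse $g(z,t)$ exists for all $z\notin\R$ and $t\in\R$. With $g_k=g(z,d_k)$,
\[S_k=g_k^{-1}+o(1),\qquad R_{kk}=g_k+o(1).\]
\end{lem}

\begin{proof}
We first show that $G_N(\beta)=G(\beta)+o(1)$. Taking adjoints, we may assume that $\Im z>0$. Let $b=\beta+\ii\eta$ with $\eta>0$. By \eqref{schur},
\[R_{kk}-(\omega(b)-d_k\gamma_2)^{-1}=R_{kk}\big[\sigma^2\gamma_1(G_N(b)-G(b))\gamma_1+o(1)\big](\omega(b)-d_k\gamma_2)^{-1},\]
and the two outer factors on the right have norm at most $1/\eta$. Averaging over $k$ and using \eqref{dyson}, we get
\[\|G_N(b)-G(b)\|_1\le\sigma^2\|\gamma_1\|^2\eta^{-2}\|G_N(b)-G(b)\|_1+o(1).\]
So $\|G_N(b)-G(b)\|_1\to0$ for $\eta>\sigma\|\gamma_1\|$.

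Every subsequence then has a further subsequence along which, almost surely, $G_N(\beta+\ii\eta)\to G(\beta+\ii\eta)$ for all large rational $\eta$. The functions $\zeta\mapsto G_N(\beta+\zeta)-G(\beta+\zeta)$ are analytic on the upper half-plane and bounded by $2/\Im\zeta$. By Vitali's theorem and bounded convergence, $\|G_N(b)-G(b)\|_1\to0$ for every $\eta>0$. Letting $\eta\to0$ with \eqref{cont} proves the claim.

Now \eqref{schur} at $b=\beta$ reads $S_k=\omega(\beta)-d_k\gamma_2+o(1)$, so that
\begin{equation}\label{inv}
R_{kk}\,(\omega(\beta)-d_k\gamma_2)=I_m+o(1).
\end{equation}
Given $t\in\R$, replacing $d_1$ by $t$ for every $N$ changes neither the hypotheses nor $\omega$. For this modified model, \eqref{inv} gives $\E[R_{11}](\omega(\beta)-t\gamma_2)\to I_m$. Hence $\omega(\beta)-t\gamma_2$ is invertible. So $g$ is continuous on $(\C\setminus\R)\times\R$ and analytic in $z$, and $g_k=O(1)$. Multiplying \eqref{inv} by $g_k$ ends the proof.
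\end{proof}

\subsection{Two resolvents}

Put $a(z,t)=g(z,t)\gamma_1$ and $a_i=a(z,d_i)$. For a scalar or matrix function $F$ of $z$, possibly constant, let
\[F^+(z)=F(z),\qquad F^-(z)=\overline{F(\bar z)}\quad\text{(entrywise conjugate)},\]
so that $(F_1F_2)^\pm=F_1^\pm F_2^\pm$. Set $\rho_+=\theta$ and $\rho_-=\sigma^2$. \emph{In a tensor product, the left factor is always evaluated at $z_1$ and the right factor at $z_2$.}

For $1\le k\le N+1$, let $W'$ be obtained from $W$ by keeping the entries $W_{ij}$ with $i,j<k$ and taking all the others from an independent copy of $W$. Let $R'$ be the corresponding resolvent, and define the $m^2\times m^2$ matrices
\[Z_{k,\pm}=\frac1N\sum_{i,j<k}R_{ij}\gamma_1\otimes(R'_{ij}\gamma_1)^\pm,\qquad M_{k,\pm}=\frac1N\sum_{i<k}a_i\otimes a_i^\pm .\]
By \eqref{hs} and the Cauchy--Schwarz inequality, $Z_{k,\pm}=O(1)$, and replacing $R,R'$ by $R^{(l)},R'^{(l)}$ changes $Z_{k,\pm}$ by $o(1)$, uniformly in $l$.

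\begin{lem}\label{two}
$Z_{k,\pm}=M_{k,\pm}(I+\rho_\pm Z_{k,\pm})+o(1)$.
\end{lem}

\begin{proof}
Fix $i<k$. Separating the term $j=i$ and using \eqref{offdiag} for the others, we obtain
\begin{equation}\label{row}
\sum_{j<k}R_{ij}\gamma_1\otimes(R'_{ij}\gamma_1)^\pm=\big(R_{ii}\gamma_1\otimes(R'_{ii}\gamma_1)^\pm\big)\Big(I+\sum_{l,l'\ne i}W_{il}(W'_{il'})^\pm B_{ll'}\Big),
\end{equation}
where
\[B_{ll'}=\sum_{j<k}R^{(i)}_{lj}\gamma_1\otimes(R'^{(i)}_{l'j}\gamma_1)^\pm .\]
The $B_{ll'}$ are independent of the $i$-th rows of $W$ and $W'$. Selecting the same entry in each $B_{ll'}$ gives an $N\times N$ matrix $U_1U_2^T$, where $U_1$ is a submatrix of $R^{(i)}(\gamma_1\otimes I_N)$ and $U_2$ is a submatrix of $(R'^{(i)}(\gamma_1\otimes I_N))^\pm$. Its norm is thus $O(1)$, and so is the double sum in \eqref{row}.

For $l\ne i$, the expectation $\E[W_{il}(W'_{il})^\pm]$ vanishes if $l\ge k$. If $l<k$, it equals $\sigma_N^2$ for the sign $-$, and $\theta_N$ or $\bar\theta_N$ for the sign $+$. Since $\theta$ is real, Lemma \ref{bilinear} shows that the double sum equals
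\[\frac{\rho_\pm}N\sum_{l<k}B_{ll}+o(1)=\rho_\pm Z_{k,\pm}+o(1).\]
By Lemma \ref{one}, the first factor on the right of \eqref{row} is $a_i\otimes a_i^\pm+o(1)$. It remains to sum over $i<k$ and divide by $N$.
\end{proof}

\section{Definition of the limiting object: proof of Proposition \ref{spectrum}}\label{limit}

The existence of $g$ is part of Lemma \ref{one}. Let
\[M_\pm=\int a(z_1,t)\otimes a^\pm(z_2,t)\,d\nu(t)=\lim_{N\to\infty}M_{N+1,\pm}.\]
The operator $\widetilde T$ is left multiplication by $M_+$. Since $g(\bar z,t)=g(z,t)^*$, we have $a^-=(\gamma_1g)^T$. So the map $x\otimes y\mapsto x\otimes y^T$, which preserves the identity and the trace, conjugates $T$ into left multiplication by $M_-$. Proposition \ref{spectrum} therefore follows from the next lemma.

\begin{lem}\label{geometric}
For each compact $K\subset\C\setminus\R$, there are $C<\infty$ and $q<1$ such that
\[\|M_{k,\pm}^n\|\le C(q/\sigma^2)^n,\qquad\|M_\pm^n\|\le C(q/\sigma^2)^n\]
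for all large $N$, all $k\le N+1$, all $n\ge0$ and all $z_1,z_2\in K$.
\end{lem}

\begin{proof}
Consider the positive maps on $M_m(\C)$
\[\Psi_{N,z}(x)=\sigma^2\int a(z,t)\,x\,a(z,t)^*\,d\nu_N(t).\]
They are equicontinuous in $z$ and converge to the map $\Psi_z$ defined with $\nu$ in place of $\nu_N$.

Fix $z$, and apply Lemma \ref{two} with the sign $-$, with $k=N+1$ (so that $W'=W$) and with $(z_1,z_2)=(z,\bar z)$. Identify $\C^m\otimes\C^m$ with $M_m(\C)$ in such a way that $A\otimes\bar A$ acts as $x\mapsto AxA^*$. Then $\sigma^2M_{N+1,-}$ acts as $\Psi_{N,z}$, and
\[x_N:=\E[I+\sigma^2Z_{N+1,-}](I_m)=I_m+\frac{\sigma^2}N\sum_{i,j}\E\big[R_{ij}\gamma_1(R_{ij}\gamma_1)^*\big]\ \ge\ I_m .\]
The sequence $(x_N)$ is bounded, and Lemma \ref{two} says that $x_N-\Psi_{N,z}(x_N)\to I_m$. Any limit point $x$ therefore satisfies
\[x\ge I_m,\qquad\Psi_z(x)=x-I_m\le(1-\|x\|^{-1})\,x .\]
Choose $q\in(1-\|x\|^{-1},1)$. For $w$ in a neighbourhood of $z$ and $N$ large, we have $\Psi_{N,w}(x)\le qx$. By positivity, $\Psi_{N,w}^n(I_m)\le\Psi_{N,w}^n(x)\le q^nx$. Taking traces,
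\[\sigma^{2n}\int\|a(w,t_1)\cdots a(w,t_n)\|_{\HS}^2\,d\nu_N^{\otimes n}\le q^n\Tr x .\]
By compactness, a bound of this form holds uniformly for $w\in K\cup\{\bar z:z\in K\}$. Finally, expanding the power gives
\[\|M_{k,\pm}^n\|\le\int\|a(z_1,t_1)\cdots a(z_1,t_n)\|\;\|a^\pm(z_2,t_1)\cdots a^\pm(z_2,t_n)\|\,d\nu_N^{\otimes n}.\]
The Cauchy--Schwarz inequality yields the first bound, and $N\to\infty$ yields the second.
\end{proof}

For $\bt=(t_1,\dots,t_n)$, let $\bt^\rev=(t_n,\dots,t_1)$ and $h_n(z,\bt)=\Tr[a(z,t_1)\cdots a(z,t_n)]$. Then
\begin{equation}\label{traces}
\begin{aligned}
\langle\widetilde T^n\rangle&=\Tr M_+^n=\int h_n(z_1,\bt)\,h_n(z_2,\bt)\,d\nu^{\otimes n},\\
\langle T^n\rangle&=\Tr M_-^n=\int h_n(z_1,\bt)\,h_n(z_2,\bt^\rev)\,d\nu^{\otimes n}.
\end{aligned}
\end{equation}
By cyclicity of the trace, the two lines agree for $n=1,2$. Hence \eqref{gamma} can be written
\begin{equation}\label{series}
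\gamma=\tilde\sigma^2\Tr M_++\frac\kappa2\Tr M_+^2+\sum_\pm\sum_{n\ge2}\frac{\rho_\pm^n}n\Tr M_\pm^n .
\end{equation}
Since $|\rho_\pm|\le\sigma^2$, the series converge locally uniformly, and $\gamma$ is analytic.

\section{Convergence of finite-dimensional distributions}\label{fdd}

Let $\E_k$ be the conditional expectation given $\{W_{ij}:i,j\le k\}$, with $\E_0=\E$. Put
\[\ell_k(z)=\E_k\Tr(g_k\Phi_k).\]
Given the entries outside the $k$-th row and column, $\Phi_k$ is centred. So the $\ell_k(z)$ are martingale differences, and so are the $\dot\ell_k(z)$. Moreover $\overline{\dot\ell_k(z)}=\dot\ell_k(\bar z)$.

\subsection{Reduction of the problem}

\begin{lem}\label{reduction}
The quantity $\|\xi_N(z)+\sum_{k=1}^N\dot\ell_k(z)\|_2$ is bounded locally uniformly in $z$, and tends to $0$ for each $z$.
\end{lem}

\begin{proof}
Let $f=\Tr(zI_N-X_N)^{-1}$. By \eqref{lin}, $f=\Tr[(e_{11}\otimes I_N)R]$, which is the logarithmic derivative in $z$ of $\det R^{-1}$. This determinant is the product of $\det S_k$ and of a minor that does not involve the $k$-th row or column of $W$. So $f-\Tr(S_k^{-1}\dot S_k)$ does not involve them either.

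Replace that row and column by an independent copy, and mark the resulting objects with a hat. Then $\E_k\hat f=\E_{k-1}f$ and $\E_k\hat\Phi_k=0$. With $\Delta=\Phi_k-\hat\Phi_k=\hat S_k-S_k$, we have
\[f-\hat f=\Tr\big(S_k^{-1}\dot S_k-\hat S_k^{-1}\partial_z\hat S_k\big)=-\Tr(S_k^{-1}\dot\Delta)+\Tr\big(\hat S_k^{-1}(\partial_z\hat S_k)S_k^{-1}\Delta\big).\]
By Lemma \ref{one}, $S_k^{-1}=g_k+o(1)$ and
\[\hat S_k^{-1}(\partial_z\hat S_k)S_k^{-1}=g_k\,\partial_z(g_k^{-1})\,g_k+o(1)=-\dot g_k+o(1).\]
Thus $f-\hat f=-\partial_z\Tr(g_k\Delta)+\Tr(U_k\dot\Delta+V_k\Delta)$, with $U_k,V_k=o(1)$. Applying $\E_k$, we get
\[(\E_k-\E_{k-1})f=-\dot\ell_k+e_k,\qquad\|e_k\|_2\le CN^{-1/2}(\|U_k\|_6+\|V_k\|_6),\]
by \eqref{phi} and H\"older's inequality. The $e_k$ are martingale differences, hence orthogonal. So the square of the quantity in the statement is $\sum_k\|e_k\|_2^2\le C\max_k(\|U_k\|_6+\|V_k\|_6)^2$.
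\end{proof}

\subsection{Lyapounov condition}

By \eqref{phi}, uniformly in $k$ and locally uniformly in $z$,
\begin{equation}\label{lyap}
\|\dot\ell_k(z)\|_3\le CN^{-1/2},\qquad\text{so that}\qquad\sum_{k=1}^N\E|\dot\ell_k(z)|^3\longrightarrow0 .
\end{equation}

\subsection{Convergence of the hook process}

\begin{prop}\label{hook}
$\sum_{k=1}^N\E_{k-1}[\ell_k(z_1)\ell_k(z_2)]=\gamma(z_1,z_2)+o(1)$.
\end{prop}

\begin{proof}
Fix $k$ and let $A_{ij}=\Tr(a_kR^{(k)}_{ij}\gamma_1)$. The entries $W_{ik}$ with $i>k$ are integrated out by $\E_k$, so
\[\ell_k=W_{kk}\Tr a_k+\sum_{i,j<k}(\overline{W_{ik}}W_{jk}-\delta_{ij}\sigma_N^2)\,\E_{k-1}A_{ij}.\]
Define $A'_{ij}$ like $A_{ij}$, from the matrix $W'$ of Lemma \ref{two}. Given their common corner, $W$ and $W'$ are independent and have the same law. Hence
\[\E_{k-1}[A_{ij}(z_1)]\;\E_{k-1}[A_{i'j'}(z_2)]=\E_{k-1}[A_{ij}(z_1)A'_{i'j'}(z_2)].\]
Integrating over the $k$-th column, with $A$ evaluated at $z_1$ and $A'$ at $z_2$, we obtain
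\begin{multline*}
\E_{k-1}[\ell_k(z_1)\ell_k(z_2)]=\tilde\sigma_N^2\Tr(a_k\otimes a_k)\\
+\E_{k-1}\Big[\kappa_N\sum_{i<k}A_{ii}A'_{ii}+|\theta_N|^2\sum_{i,j<k}A_{ij}A'_{ij}+\sigma_N^4\sum_{i,j<k}A_{ij}A'_{ji}\Big].
\end{multline*}
Taking adjoints inside the trace shows that $A'_{ji}=(A'_{ij})^-$. By \eqref{hs} and Lemma \ref{one},
\begin{align*}
\frac1N\sum_{i<k}A_{ii}A'_{ii}&=\Tr[(a_k\otimes a_k)M_{k,+}]+o(1),\\
\frac1N\sum_{i,j<k}A_{ij}(A'_{ij})^\pm&=\Tr[(a_k\otimes a_k^\pm)Z_{k,\pm}]+o(1).
\end{align*}
By Lemma \ref{geometric}, $(I-\rho_\pm M_{k,\pm})^{-1}=O(1)$, so Lemma \ref{two} gives $Z_{k,\pm}=\sum_{n\ge1}\rho_\pm^{n-1}M_{k,\pm}^n+o(1)$. Now sum over $k$, using $a_k\otimes a_k^\pm=N(M_{k+1,\pm}-M_{k,\pm})$. The sum in the statement equals
\[\tilde\sigma^2J_{1,+}+\kappa J_{2,+}+\sum_\pm\sum_{n\ge2}\rho_\pm^nJ_{n,\pm}+o(1),\qquad J_{n,\pm}=\sum_{k=1}^N\Tr\big[(M_{k+1,\pm}-M_{k,\pm})M_{k,\pm}^{n-1}\big].\]
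Since $\|M_{k+1,\pm}-M_{k,\pm}\|\le C/N$, we have, for fixed $n$,
\[\Big|\Tr M_{k+1,\pm}^n-\Tr M_{k,\pm}^n-n\Tr\big[(M_{k+1,\pm}-M_{k,\pm})M_{k,\pm}^{n-1}\big]\Big|\le C_nN^{-2}.\]
Telescoping from $M_{1,\pm}=0$ gives $J_{n,\pm}\to n^{-1}\Tr M_\pm^n$. By Lemma \ref{geometric}, $|J_{n,\pm}|\le C(q/\sigma^2)^n$ locally uniformly. Dominated convergence and \eqref{series} end the proof.
\end{proof}

Differentiating in $z_1$ and $z_2$, we obtain
\[\sum_{k=1}^N\E_{k-1}[\dot\ell_k(z_1)\dot\ell_k(z_2)]=\Gamma(z_1,z_2)+o(1).\]
Any real linear combination of real and imaginary parts of values of $\dot\ell_k$ has the form $Y_k=\sum_jc_j\dot\ell_k(z_j)$, because $\overline{\dot\ell_k(z)}=\dot\ell_k(\bar z)$. The sum of the conditional variances of the $Y_k$ tends to $\sum_{i,j}c_ic_j\Gamma(z_i,z_j)$ in $L^1$. By \eqref{lyap} and Theorem \ref{mclt}, $\sum_kY_k$ is asymptotically centred Gaussian with this variance. By Lemma \ref{reduction} and the Cram\'er--Wold device, the finite-dimensional distributions of $\xi_N$ converge to those of $\mathcal G$.

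\section{Tightness and conclusion}\label{tight}

By Lemma \ref{reduction}, \eqref{lyap} and the orthogonality of the $\dot\ell_k$, $\E|\xi_N(z)|^2$ is bounded uniformly in $N$ and locally uniformly in $z$. Let $K$ be a compact set whose closed $\delta$-neighbourhood $K_\delta$ avoids $\R$. The mean value inequality gives
\[\E\sup_K|\xi_N|^2\le\frac1{\pi\delta^2}\int_{K_\delta}\E|\xi_N(z)|^2\,d^2z\le C_K .\]
Exhaust $\C\setminus\R$ by compact sets $K_j$. By Montel's theorem, the sets $\{F:\sup_{K_j}|F|\le c_j\text{ for all }j\}$ are compact in $\mathcal H(\C\setminus\R)$. By Markov's inequality, $(\xi_N)$ is therefore tight. A law on $\mathcal H(\C\setminus\R)$ is determined by its finite-dimensional distributions, so Theorem \ref{clt} is proved.\qed

\section{The pseudo-variance term: proof of Proposition \ref{comparison}}\label{compare}

Let $\Gamma_{\rm U}$ and $\Gamma_{\rm O}$ be the kernels of Theorem \ref{clt} for the GUE and the GOE, where $(\theta,\tilde\sigma^2,\kappa)$ equals $(0,\sigma^2,0)$ and $(\sigma^2,2\sigma^2,0)$ respectively. As covariances of limits of $\xi_N$, they do not depend on the linearization. From \eqref{traces}, \eqref{series} and $h_n(\bar z,\bt^\rev)=\overline{h_n(z,\bt)}$, we get
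\begin{equation}\label{defect}
2\Gamma_{\rm U}(z,\bar z)-\Gamma_{\rm O}(z,\bar z)=\sum_{n\ge1}\frac{\sigma^{2n}}{2n}\int\big|\dot h_n(z,\bt)-\dot h_n(z,\bt^\rev)\big|^2d\nu^{\otimes n}.
\end{equation}

(i) The case $\theta=0$ is clear. If $P$ has real coefficients, it has a linearization with real $\gamma_j$. Indeed, treating each monomial separately, write $P/2=p_1^T(I-J)^{-1}p_2$, where $p_1,p_2$ are real vectors and $J$ is strictly upper triangular with entries in $\{0,u_1,u_2\}$. Then take
\[v=\begin{pmatrix}p_1\\p_2\end{pmatrix},\qquad Q=\begin{pmatrix}0&J^*-I\\J-I&0\end{pmatrix}.\]
For this linearization and real $W$, the matrix $G_N$ is symmetric. So are its limit $G(\beta)$ and $g(z,t)$, whence $h_n(z,\bt)=h_n(z,\bt^\rev)$. The left side of \eqref{defect} therefore vanishes, and so does the right side for \emph{every} linearization. By \eqref{traces}, $\partial_{z_1}\partial_{z_2}\langle T^n\rangle=\partial_{z_1}\partial_{z_2}\langle\widetilde T^n\rangle$ for all $n$, which proves (i).

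(ii) For the GOE and any linearization, $\partial_{z_1}\partial_{z_2}\gamma^\circ=2\Gamma_{\rm U}$. It thus suffices to show that \eqref{defect} is not identically zero for one linearization. We take
\[L=\begin{pmatrix}0&u_1&u_2\\u_1&0&-\ii\\u_2&\ii&0\end{pmatrix},\qquad\text{so that}\qquad\omega(\beta)-t\gamma_2=\begin{pmatrix}\Omega(z)&c_t\\c_t^*&0\end{pmatrix},\quad c_t=\begin{pmatrix}-t\\ \ii\end{pmatrix}.\]
By \eqref{apriori}, the $2\times2$ matrix $\Omega(z)-ze_{11}$ stays bounded as $\Im z\to\infty$. The vector $w_t=(1,\ii t)^T$ is orthogonal to $c_t$, so the upper left $2\times2$ block of $g(z,t)$ is $w_tw_t^*/(w_t^*\Omega(z)w_t)$. Since $\gamma_1=e_{12}+e_{21}$, it follows that, with $t_4=t_1$,
\[h_3(z,\bt)=\prod_{j=1}^3\frac{\ii\,(t_{j+1}-t_j)}{w_{t_j}^*\Omega(z)w_{t_j}}=-h_3(z,\bt^\rev).\]
For distinct $t_1,t_2,t_3$, this function of $z$ does not vanish and tends to $0$ as $\Im z\to\infty$. So it is not constant, and the term $n=3$ of \eqref{defect} is positive for some $z$.\qed

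\medskip
The example has a simple explanation. For real $W$, the matrix $X_N=\ii(WD-DW)$ is antisymmetric, so $\Tr X_N^3=0$, whereas this trace fluctuates for the GUE. In general, $\sigma^2$ pairs a cycle of entries with the reversed cycle and $\theta$ pairs it with itself, which is also why transposes appear in \cite{MMPS}. In \cite[Section 7.3.3]{BCDF} the two pairings are given the same operator.

\appendix

\section{Tools}

\begin{lem}\label{bilinear}
Let $(x_l,y_l)$, $l\le N$, be independent pairs of centred complex random variables with $\|x_l\|_6,\|y_l\|_6\le cN^{-1/2}$. Let $B$ be an $N\times N$ random matrix independent of them. Then
\[\Big\|\sum_{l,l'}B_{ll'}\big(x_ly_{l'}-\E[x_ly_{l'}]\big)\Big\|_3\le Cc^2N^{-1/2}\|B\|_3 ,\]
where $C$ is an absolute constant.
\end{lem}

\begin{proof}
By conditioning, we may take $B$ deterministic. For martingale differences $Y_l$, Burkholder's inequality \cite[Theorem 2.10]{HH} states that $\E|\sum Y_l|^3\le C\,\E(\sum|Y_l|^2)^{3/2}$. With Minkowski's inequality, it gives $\|\sum Y_l\|_3^2\le C\sum\|Y_l\|_3^2$. Apply this once to the terms with $l=l'$. For the terms with $l'<l$, apply it to $Y_l=x_l\sum_{l'<l}B_{ll'}y_{l'}$ and again to the inner sum. The terms with $l'>l$ are symmetric. The square of the left side is thus at most $Cc^4N^{-2}\|B\|_{\HS}^2\le Cc^4N^{-1}\|B\|^2$.
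\end{proof}

We use the martingale central limit theorem in the following form \cite[Theorem 35.12]{Bil}; the case of zero variance is immediate.

\begin{thm}\label{mclt}
For each $N$, let $Y_1,\dots,Y_N$ be real martingale differences. If $\sum_k\E|Y_k|^3\to0$ and $\sum_k\E_{k-1}Y_k^2$ converges in $L^1$ to a constant $V$, then $\sum_kY_k$ converges in distribution to $\mathcal N(0,V)$.
\end{thm}

\section{Truncation and norm of Wigner matrices}\label{trunc}

Let $W$ satisfy the hypotheses of Section \ref{model}. Put $V_{ij}=W_{ij}\mathbf 1_{|W_{ij}|>1}$ and $\check W=W-V+\E V$. In this appendix $O$ and $o$ have their usual meaning.

The entries of $\check W$ are centred and bounded by $2$, and $\|\check W_{ij}\|_p\le2\|W_{ij}\|_p$ for $p\ge1$. We have $\E|V_{12}|^4\le\E|W_{12}|^6=O(N^{-3})$ and $\E V_{11}^2\le\E W_{11}^4=O(N^{-2})$. So $\check W$ satisfies the same hypotheses, with the same $\sigma^2,\theta,\kappa,\tilde\sigma^2$.

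Let $U$ be the real or the imaginary part of the strictly upper triangular part of $\check W$. Its entries are independent and centred. Lata\l a's theorem \cite{La} then gives
\[\E\|U\|\le C\Big[\max_i\Big(\sum_j\E U_{ij}^2\Big)^{1/2}+\max_j\Big(\sum_i\E U_{ij}^2\Big)^{1/2}+\Big(\sum_{i,j}\E U_{ij}^4\Big)^{1/4}\Big]=O(1).\]
A convex $1$-Lipschitz function of independent variables with values in $[-2,2]$ exceeds its mean by $t$ with probability at most $e^{-t^2/32}$ \cite[Theorem 6.10]{BLM}. This applies to $\|U\|$. Hence $\|\check W\|$ is bounded in every $L^p$, $p<\infty$.

Finally, fix a compact $K\subset\C\setminus\R$ and write $f(W)=\Tr(zI_N-P(W,D))^{-1}$. By Markov's inequality,
\[\P(V\ne0)=O\big(N^{2-3(1+\varepsilon)}+N^{1-2(1+\varepsilon)}\big)=o(N^{-1}).\]
As $|f|\le N/|\Im z|$, we get $\E\sup_K|f(W)-f(W-V)|\to0$. Next,
\[\|\E V\|\le\max_i\sum_j|\E V_{ij}|\le N\,\E|W_{12}|^6+\E W_{11}^4=O(N^{-2}),\]
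so the resolvent identity gives
\[\sup_K|f(W-V)-f(\check W)|\le C_KN\,\|\E V\|\,(1+\|\check W\|)^{\deg P}\longrightarrow0\quad\text{in }L^1 .\]
The processes $\xi_N$ built from $W$ and from $\check W$ thus differ by a term that tends to $0$ in probability in $\mathcal H(\C\setminus\R)$. It is enough to prove Theorem \ref{clt} for $\check W$.

\end{document}
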